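\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short existence proof for the DSM equation]{A short existence proof for the diffusive\\ shallow medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of B\"ogelein, Dietrich and Vestberg for the shallow medium equation with nontrivial topography. Galerkin's method is applied to the degenerate equation itself, and the only a priori bound is the basic energy estimate. The proof treats all exponents at once and needs less integrability of the data.
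\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the Cauchy-Dirichlet problem for the diffusive shallow medium equation
\begin{align}\label{DSM}
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{p-2}\nabla u\big)=f
\quad\text{in }\Omega_T:=\Omega\times(0,T).
\end{align}
Here $\Omega\subset\R^n$ is any bounded open set, $0<T<\infty$, and
$$
p>1,\qquad \alpha>0.
$$
The unknown $u\ge z$ is the surface height of a layer that moves over a bed of height $z$ and is fed by a source $f\ge0$. Exponents $p<2$ occur in models of shallow water, and exponents $p>2$ in models of glaciers.

Alonso, Santillana and Dawson \cite{AlSaDa} obtained existence for a flat bed in the slow diffusion range. For general $z$, Singer and Vestberg \cite{SiVe} introduced the notion of weak solution used below and studied local boundedness. Existence for general $z$ and all $p$ and $\alpha$ is the main theorem of B\"ogelein, Dietrich and Vestberg \cite{BDV}, and theirs is the only proof in this generality that we know. They truncate the coefficient and solve the truncated problem by Galerkin's method. A comparison argument and a De Giorgi iteration then show that the truncation is inactive. The second passage to the limit rests on nonlinear versions of Simon's compactness theorems and on exponential mollification in time.

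There is also a general existence theory for doubly nonlinear equations. Alt and Luckhaus \cite{AltLu} discretize in space and time and gain compactness from an estimate of time translates. Their strong monotonicity hypothesis fails for \eqref{DSM} when $p<2$. Droniou and Eymard \cite{DrEy} treat Leray-Lions operators by fully discrete schemes and discrete compactness theorems. They assume Lipschitz nonlinearities and structure bounds that are uniform in the solution, which also excludes \eqref{DSM}. The approximation closest to ours is that of Matas and Merker \cite{MaMe}. They apply Galerkin's method to $\partial_tu=\Delta_pu^{m-1}+f$ with $m,p\ge2$, where $f$ may contain lower order terms. In \eqref{DSM}, by contrast, the topography enters the principal part.

Our purpose is to prove the theorem of \cite{BDV} with one approximation and one a priori estimate. We need no truncation, no pointwise bounds and no distinction between $p<2$ and $p\ge2$. We also avoid the main technical steps that an adaptation of \cite{AltLu} or \cite{DrEy} would involve. Time is not discretized, time translates of the approximations are never estimated, and no theorem of Aubin-Lions type is used. The result is Theorem~\ref{thm:main}, and its proof quotes only textbook facts.

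The individual ideas have a history. The overall plan is the energy method as presented by Lions \cite{Lions}. The convexity argument in the first half of Lemma~\ref{lem:chain} is that of \cite[Lemma~1.5]{AltLu}; related chain rules, valid at every time, appear in \cite{DrEy} and \cite[Lemma~4.2]{AkSa}. Working on single time slices of a Galerkin sequence, as we do in Lemma~\ref{lem:compact}, is in the spirit of Landes and Mustonen \cite{LaMu} and of the tightness criteria of Rossi and Savar\'e \cite{RoSa}. The topography term is absorbed as in the energy estimate of \cite{BDV}. What we add is an arrangement in which elementary forms of these ideas suffice for the whole theorem.

\section{Setting and main result}

Let
$$
\beta:=1+\frac{\alpha}{p-1}>1,\qquad p':=\frac{p}{p-1}.
$$
Our hypotheses on the source $f$, the bed $z$ and the initial height $\psi$ are
\begin{align}\label{data}
f\in L^{p'}(\Omega_T;\R_{\ge0}),\qquad
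z\in W^{1,\beta p}(\Omega),\qquad
\Psi:=\psi-z\in L^{\beta+1}(\Omega;\R_{\ge0}).
\end{align}
The problem to be solved is
\begin{align}\label{CD}
\left\{
\begin{array}{ll}
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{p-2}\nabla u\big)=f&\quad\text{in }\Omega_T,\\[3pt]
u=z&\quad\text{on }\partial\Omega\times(0,T),\\[3pt]
u(\cdot,0)=\psi&\quad\text{in }\Omega.
\end{array}
\right.
\end{align}
The thickness $v:=u-z$ formally satisfies $v^{\beta-1}\nabla u=\frac1\beta\nabla v^\beta+v^{\beta-1}\nabla z$. Since $(\beta-1)(p-1)=\alpha$, the equation becomes $\partial_tv-\nabla\cdot A(v,\nabla v^\beta)=f$ with
\begin{align}\label{def:A}
A(v,\xi):=\big|\tfrac1\beta\xi+v_+^{\beta-1}\nabla z\big|^{p-2}
\big(\tfrac1\beta\xi+v_+^{\beta-1}\nabla z\big).
\end{align}
For $v\ge0$ this is the vector field of \cite{BDV}. The positive part $v_+$ extends it to all $v\in\R$. We use the same notion of solution as \cite[Definition~2.1]{BDV}.

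\begin{defin}\label{def:weak}
We call $u$ a weak solution to \eqref{CD} if $v:=u-z$ satisfies
$$
v\ge0,\qquad v\in C([0,T];L^{\beta+1}(\Omega)),\qquad
v^\beta\in L^p(0,T;W^{1,p}_0(\Omega)),\qquad v(0)=\Psi,
$$
and if for every $\varphi\in C_0^\infty(\Omega_T)$
\begin{align}\label{weakform}
\iint_{\Omega_T}\big[A(v,\nabla v^\beta)\cdot\nabla\varphi-v\,\partial_t\varphi\big]\dd x\dd t
=\iint_{\Omega_T}f\varphi\dd x\dd t.
\end{align}
\end{defin}

\begin{theo}\label{thm:main}
Under the hypotheses \eqref{data}, problem \eqref{CD} has a weak solution in the sense of Definition~\ref{def:weak}.
\end{theo}

\begin{rem}
In \cite[Theorem~2.2]{BDV} the same conclusion is reached for $f\in L^{\sigma p'}$, $z\in W^{1,\sigma\beta p}$ and $\Psi\in L^\infty$, where $\sigma>\frac{n+p}{p}$ and $f,\Psi\ge0$. These conditions imply \eqref{data}, so Theorem~\ref{thm:main} contains that theorem. The solution built in \cite{BDV} is also bounded. This is a step of their proof and not part of the statement, and it can fail under \eqref{data}.
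\end{rem}

The proof goes as follows. We look for approximations $v_k$, of either sign, whose powers $v_k^\beta$ lie in a finite dimensional space. Then $v_k^\beta$ is an admissible test function. This gives an energy bound, because $v_+^{\beta-1}\nabla z$ grows sublinearly in $v^\beta$. Once the fluxes converge weakly, the equation forces $v_k(t)$ to converge weakly for \emph{every} $t$, and Rellich's theorem on each time slice yields convergence in $L^1(\Omega_T)$. A single chain rule then shows that the limit is continuous in time, identifies its flux, and proves that it is nonnegative.

\section{Preliminaries}

\subsection{Notation}
For $s\in\R$ we write $s_\pm:=\max\{\pm s,0\}$ and $s_\pm^\gamma:=(s_\pm)^\gamma$. The powers $s^\beta$ and $s^{1/\beta}$ carry the sign of $s$. They are inverse to each other, and
\begin{align}\label{root}
|r^{1/\beta}-s^{1/\beta}|\le2|r-s|^{1/\beta}\qquad\text{for all }r,s\in\R.
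\end{align}
Let $q:=\frac{\beta+1}{\beta}$ be the exponent conjugate to $\beta+1$, and put
$$
V:=W^{1,p}_0(\Omega),\qquad X:=V\cap L^q(\Omega),\qquad
E(v):=\frac1{\beta+1}\int_\Omega|v|^{\beta+1}\dd x.
$$
We use the norm $\norm{w}_V:=\norm{\nabla w}_{L^p(\Omega)}$ and denote the pairing of $V'$ with $V$ by $\langle\cdot,\cdot\rangle$. The space $X$ carries the sum of the two norms. It is separable, and it is dense in $L^q(\Omega)$ since it contains $C_0^\infty(\Omega)$. We set $\Omega_t:=\Omega\times(0,t)$. Constants $c$ depend only on $p,\beta,\Omega,T$ and the data in \eqref{data}, unless stated otherwise.

\subsection{Auxiliary tools}
Poincar\'e's inequality in $V$ and Rellich's theorem, that $V\subset L^p(\Omega)$ is compact, hold on every bounded open set. We also use two standard facts on weak convergence. The first is \cite[Chapter~1, Lemme~1.3]{Lions}. The second is the Radon-Riesz property of uniformly convex spaces, see \cite[Proposition~3.32]{Brezis}.

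\begin{lem}\label{lem:weak}
Let $1<r<\infty$, let $D$ be $\Omega$ or $\Omega_T$, and let $(h_k)$ be bounded in $L^r(D;\R^N)$.
\begin{enumerate}
\item[(i)] If $h_k\to h$ a.e., then $h_k\wto h$ weakly in $L^r$.
\item[(ii)] If $h_k\wto h$ weakly in $L^r$ and $\limsup_k\norm{h_k}_{L^r}\le\norm{h}_{L^r}$, then $h_k\to h$ in $L^r$.
\end{enumerate}
\end{lem}

The next statement is Carath\'eodory's existence theorem combined with continuation of solutions, see \cite[Chapter~2, Section~1]{CoLe}.

\begin{lem}\label{lem:ode}
Let $F\colon\R^k\to\R^k$ be continuous, $b\in L^1(0,T;\R^k)$ and $y_o\in\R^k$. Suppose that the absolutely continuous solutions of $y'=F(y)+b$, $y(0)=y_o$ on intervals $[0,\tau]\subset[0,T]$ have a common bound. Then there is such a solution on $[0,T]$.
\end{lem}

\subsection{Time continuity}
The following chain rule holds at every time, including $t=0$ and $t=T$.

\begin{lem}\label{lem:chain}
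Let $v\colon[0,T]\to L^{\beta+1}(\Omega)$ be bounded and weakly continuous, with $v^\beta\in L^p(0,T;V)$. Suppose that $g\in L^{p'}(0,T;V')$ and
\begin{align*}
\int_\Omega\big(v(t)-v(s)\big)\varphi\dd x=\int_s^t\langle g(r),\varphi\rangle\dd r
\qquad\text{for all }s,t\in[0,T],\ \varphi\in X.
\end{align*}
Then $v\in C([0,T];L^{\beta+1}(\Omega))$, and for every $t\in[0,T]$
\begin{align}
E(v_\pm(t))&=E(v_\pm(0))\pm\int_0^t\langle g,v_\pm^\beta\rangle\dd r,\label{chain-pm}\\
E(v(t))&=E(v(0))+\int_0^t\langle g,v^\beta\rangle\dd r.\label{chain}
\end{align}
\end{lem}

\begin{proof}
Put $w:=v_+^\beta\in L^p(0,T;V)$ and $\eta(t):=E(v_+(t))$. The function $\eta$ is bounded. It is lower semicontinuous, because $v$ is weakly continuous and $v\mapsto E(v_+)$ is convex and continuous. For a.e.~$s$ we have $w(s)\in X$, and for these $s$ convexity gives
\begin{align}\label{convex}
\eta(t)-\eta(s)\ge\int_\Omega\big(v(t)-v(s)\big)w(s)\dd x
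=\int_s^t\langle g(r),w(s)\rangle\dd r\qquad\text{for all }t\in[0,T].
\end{align}
Let $0\le\zeta\in C_0^\infty(0,T)$ and let $h\ne0$ be small. We take $t=s+h$, multiply by $\zeta(s)$ and integrate to find
$$
\int_0^T\big(\zeta(s-h)-\zeta(s)\big)\eta(s)\dd s\ge h\int_0^T\zeta\,\langle g_h,w\rangle\dd s,
\qquad g_h(s):=\frac1h\int_s^{s+h}g\dd r.
$$
With $g$ extended by zero, $g_h\to g$ in $L^{p'}(0,T;V')$ as $h\to0$. We divide by $h$. The limits $h\downarrow0$ and $h\uparrow0$ give opposite inequalities, so $\eta'=\langle g,w\rangle$ in the sense of distributions. Hence $\eta$ agrees a.e.~with a continuous function of the form
$$
\bar\eta(t)=\bar\eta(0)+\int_0^t\langle g,w\rangle\dd r.
$$

Now fix any $t\in[0,T]$. Lower semicontinuity gives $\eta(t)\le\bar\eta(t)$. For the converse, note that $s\mapsto\norm{w(s)}_V^p$ is integrable near $t$, while $s\mapsto|t-s|^{-1}$ is not. So there are times $s_j\to t$ at which \eqref{convex} holds, $\eta(s_j)=\bar\eta(s_j)$, and $|t-s_j|\,\norm{w(s_j)}_V^p\le1$. By \eqref{convex} and H\"older's inequality,
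$$
\eta(t)\ge\bar\eta(s_j)-\bigg|\int_{s_j}^t\norm{g}_{V'}^{p'}\dd r\bigg|^{1/p'}
\longrightarrow\bar\eta(t).
$$
Thus $\eta=\bar\eta$ everywhere, which is \eqref{chain-pm} for $v_+$. The same argument for $-v$ and $-g$ gives \eqref{chain-pm} for $v_-$, and the sum of the two identities is \eqref{chain}. In particular $\norm{v(t)}_{L^{\beta+1}(\Omega)}$ is continuous in $t$. Since $v$ is weakly continuous, Lemma~\ref{lem:weak}\,(ii) shows that it is strongly continuous.
\end{proof}

\section{A compactness result}

If a sequence converges weakly at every time, then a bound on its spatial gradients is enough for strong convergence.

\begin{lem}\label{lem:compact}
Let $v_k,v\colon[0,T]\to L^{\beta+1}(\Omega)$ be measurable, with $v_k(t)\wto v(t)$ weakly for every $t$. Suppose that for some $M$ and all $k$
$$
\sup_{t\in[0,T]}\norm{v_k(t)}_{L^1(\Omega)}\le M,\qquad
\int_0^T\norm{v_k^\beta}_V^p\dd t\le M.
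$$
Then $v_k\to v$ in $L^1(\Omega_T)$.
\end{lem}

\begin{proof}
Let $d_k(t):=\norm{v_k(t)-v(t)}_{L^1(\Omega)}$, so that $d_k\le2M$. Fix $R>0$, and let $S_k$ be the set of times at which $v_k^\beta(t)\in V$ and $\norm{v_k^\beta(t)}_V\le R$. Its complement in $[0,T]$ has measure at most $MR^{-p}$.

We claim that $\mathbf 1_{S_k}(t)\,d_k(t)\to0$ for every $t$. Otherwise there are $t$, $\varepsilon>0$ and a subsequence along which $t\in S_k$ and $d_k(t)\ge\varepsilon$. By Rellich's theorem, $v_k^\beta(t)$ converges in $L^p(\Omega)$ along a further subsequence. By \eqref{root}, $v_k(t)$ then converges in $L^{\beta p}(\Omega)$, and hence in $L^1(\Omega)$. The limit must be the weak limit $v(t)$, which contradicts $d_k(t)\ge\varepsilon$.

The claim and dominated convergence give
$$
\limsup_{k\to\infty}\int_0^Td_k\dd t\le2M^2R^{-p}.
$$
It remains to let $R\to\infty$.
\end{proof}

\section{The approximation scheme}

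\subsection{Properties of the vector field}
For a function $v$ with $v^\beta\in V$ we set
$$
B(v):=v_+^{\beta-1}\nabla z,\qquad G(v):=\tfrac1\beta\nabla v^\beta+B(v),
$$
so that $A(v,\nabla v^\beta)=|G(v)|^{p-2}G(v)$. The inequalities of H\"older and Poincar\'e give
\begin{align}\label{sublinear}
\norm{B(v)}_{L^p(\Omega)}
\le\norm{v^\beta}_{L^p(\Omega)}^{1-1/\beta}\norm{\nabla z}_{L^{\beta p}(\Omega)}
\le c\,\norm{v^\beta}_V^{1-1/\beta}.
\end{align}
In particular,
\begin{align}\label{growth}
\norm{A(v,\nabla v^\beta)}_{L^{p'}(\Omega)}^{p'}=\norm{G(v)}_{L^p(\Omega)}^p
\le c\big(1+\norm{v^\beta}_V^p\big).
\end{align}
With $G=G(v)$ and $B=B(v)$, Young's inequality yields
$$
A(v,\nabla v^\beta)\cdot\nabla v^\beta=\beta|G|^{p-2}G\cdot(G-B)
\ge\tfrac\beta p\big(|G|^p-|B|^p\big)\ge\tfrac1c|\nabla v^\beta|^p-c|B|^p.
$$
We integrate over $\Omega$. The exponent in \eqref{sublinear} is less than one, and $|\int_\Omega f(t)v^\beta\dd x|\le c\norm{f(t)}_{L^{p'}(\Omega)}\norm{v^\beta}_V$. Both terms can therefore be absorbed by Young's inequality, and for a.e.~$t$
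\begin{align}\label{coercive}
\int_\Omega\big[A(v,\nabla v^\beta)\cdot\nabla v^\beta-f(t)v^\beta\big]\dd x
\ge\tfrac1c\norm{v^\beta}_V^p-c\Big(1+\norm{f(t)}_{L^{p'}(\Omega)}^{p'}\Big).
\end{align}

\subsection{Solutions of the approximating equation}
Choose linearly independent $e_1,e_2,\ldots\in X$ whose span is dense in $X$, and let $X_k:=\operatorname{span}\{e_1,\dots,e_k\}$.

\begin{lem}\label{lem:galerkin}
For each $k\in\N$ there is a function $v_k$ with $v_k^\beta\in C([0,T];X_k)$ and the following properties. With $A_k:=A(v_k,\nabla v_k^\beta)$, we have for all $t\in[0,T]$ and $\varphi\in X_k$
\begin{align}
\int_\Omega\big(v_k(t)-\Psi\big)\varphi\dd x
&=\iint_{\Omega_t}\big[f\varphi-A_k\cdot\nabla\varphi\big]\dd x\dd s,\label{galerkin}\\
E(v_k(t))-E(\Psi)
&\le\iint_{\Omega_t}\big[fv_k^\beta-A_k\cdot\nabla v_k^\beta\big]\dd x\dd s.\label{energy-k}
\end{align}
Moreover, with $c$ independent of $k$,
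\begin{align}\label{bounds}
\sup_{t\in[0,T]}\norm{v_k(t)}_{L^{\beta+1}(\Omega)}
+\norm{v_k^\beta}_{L^p(0,T;V)}+\norm{A_k}_{L^{p'}(\Omega_T)}\le c.
\end{align}
\end{lem}

\begin{proof}
We take the moments $y_j=\int_\Omega v_ke_j\dd x$ as unknowns, and first show that they determine $v_k$. For $\lambda,y\in\R^k$ let
$$
W(\lambda):=\sum_{j=1}^k\lambda_je_j,\qquad
H(y):=\max_{\lambda\in\R^k}\bigg[y\cdot\lambda-\frac1q\int_\Omega|W(\lambda)|^q\dd x\bigg].
$$
The bracket is $C^1$ and strictly concave in $\lambda$, and it tends to $-\infty$ as $|\lambda|\to\infty$. So it has a unique maximizer $\Lambda(y)$. Since $q-1=1/\beta$, the maximizer is characterized by
\begin{align}\label{moments}
y_j=\int_\Omega v[y]\,e_j\dd x\quad(j=1,\dots,k),
\qquad\text{where }v[y]:=W(\Lambda(y))^{1/\beta}.
\end{align}
It follows that $y\cdot\Lambda(y)=\int_\Omega|W(\Lambda(y))|^q\dd x$. Hence $H(y)=E(v[y])$, and $\Lambda$ is locally bounded because $q>1$. By \eqref{moments} the graph of $\Lambda$ is closed, so $\Lambda$ is continuous. The definition of $H$ gives
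$$
\Lambda(y)\cdot(\tilde y-y)\le H(\tilde y)-H(y)\le\Lambda(\tilde y)\cdot(\tilde y-y).
$$
Therefore $H$ is $C^1$, with $\nabla H=\Lambda$.

Now consider, for $j=1,\dots,k$, the system
$$
y_j'=\int_\Omega\big[f(t)e_j-A\big(v[y],\nabla v[y]^\beta\big)\cdot\nabla e_j\big]\dd x,
\qquad y_j(0)=\int_\Omega\Psi e_j\dd x.
$$
The term containing $f$ is integrable in $t$, and the term containing $A$ is continuous in $y$ by dominated convergence. Let $y$ be a solution on $[0,\tau]$ and put $v_k(t):=v[y(t)]$. Then \eqref{galerkin} holds on $[0,\tau]$ by \eqref{moments}. Further, $E(v_k)=H(y)$ is absolutely continuous, and
$$
\frac{\mathrm d}{\mathrm dt}H(y)=\Lambda(y)\cdot y'
=\int_\Omega\big[fv_k^\beta-A_k\cdot\nabla v_k^\beta\big]\dd x.
$$
At time zero, Young's inequality gives
$$
H(y(0))=\max_{w\in X_k}\int_\Omega\big[\Psi w-\tfrac1q|w|^q\big]\dd x\le E(\Psi).
$$
This proves \eqref{energy-k} on $[0,\tau]$. With \eqref{coercive} we obtain
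$$
E(v_k(t))+\int_0^t\norm{v_k^\beta}_V^p\dd s\le c\qquad\text{for }t\in[0,\tau].
$$
By \eqref{moments} this bounds $y$ independently of $\tau$, so Lemma~\ref{lem:ode} provides a solution with $\tau=T$. The last estimate and \eqref{growth} give \eqref{bounds}.
\end{proof}

\section{Proof of the main result}

By \eqref{bounds} we may pass to a subsequence such that $A_k\wto\chi$ weakly in $L^{p'}(\Omega_T;\R^n)$. We do not relabel subsequences. Define $g\in L^{p'}(0,T;V')$ by
$$
\langle g(t),\varphi\rangle:=\int_\Omega\big[f(t)\varphi-\chi(t)\cdot\nabla\varphi\big]\dd x.
$$

\begin{lem}\label{lem:limit}
There is a bounded and weakly continuous map $v\colon[0,T]\to L^{\beta+1}(\Omega)$ with $v(0)=\Psi$ and $v^\beta\in L^p(0,T;V)$ such that
\begin{align}\label{limit-eq}
\int_\Omega\big(v(t)-\Psi\big)\varphi\dd x=\int_0^t\langle g(s),\varphi\rangle\dd s
\qquad\text{for all }t\in[0,T],\ \varphi\in X,
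\end{align}
and such that, along a subsequence,
$$
\left\{
\begin{array}{ll}
v_k(t)\wto v(t)&\quad\text{weakly in }L^{\beta+1}(\Omega)\text{ for every }t\in[0,T],\\[3pt]
v_k^\beta\wto v^\beta&\quad\text{weakly in }L^p(0,T;V),\\[3pt]
B(v_k)\to B(v)&\quad\text{strongly in }L^p(\Omega_T;\R^n).
\end{array}
\right.
$$
\end{lem}

\begin{proof}
Fix $t$. The right-hand side of \eqref{galerkin} converges for every $\varphi\in\bigcup_jX_j$. This set is dense in $L^q(\Omega)$, and $(v_k(t))$ is bounded in $L^{\beta+1}(\Omega)$. Hence $v_k(t)$ has a weak limit $v(t)$, and no further subsequence is needed for this. By density, \eqref{limit-eq} holds for all $\varphi\in X$. The map $v$ is bounded by \eqref{bounds}. Together with \eqref{limit-eq} this shows that $v(0)=\Psi$ and that $v$ is weakly continuous, hence measurable.

Lemma~\ref{lem:compact} gives $v_k\to v$ in $L^1(\Omega_T)$, so we may assume that $v_k\to v$ a.e.~in $\Omega_T$. The sequence $(v_k^\beta)$ is bounded in the reflexive space $L^p(0,T;V)$. By Lemma~\ref{lem:weak}\,(i), $v^\beta$ belongs to this space and is the weak limit.

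Finally, the functions $|(v_k)_+^{\beta-1}-v_+^{\beta-1}|^p$ tend to zero a.e.~and are bounded in $L^{\beta/(\beta-1)}(\Omega_T)$. So they tend to zero weakly in that space. Testing with $|\nabla z|^p\in L^\beta(\Omega_T)$ gives $B(v_k)\to B(v)$ in $L^p$.
\end{proof}

In particular, Lemma~\ref{lem:chain} applies to $v$ and $g$. We use it first to identify $\chi$.

\begin{lem}\label{lem:flux}
We have $\chi=A(v,\nabla v^\beta)$ a.e.~in $\Omega_T$.
\end{lem}

\begin{proof}
We take $t=T$ in \eqref{energy-k}, use $E(v(T))\le\liminf_kE(v_k(T))$, and then apply \eqref{chain}. This gives
\begin{align*}
\limsup_{k\to\infty}\iint_{\Omega_T}A_k\cdot\nabla v_k^\beta\dd x\dd t
&\le E(\Psi)-E(v(T))+\iint_{\Omega_T}fv^\beta\dd x\dd t\\
&=\iint_{\Omega_T}\chi\cdot\nabla v^\beta\dd x\dd t.
\end{align*}
Since $B(v_k)$ converges strongly, the integral of $A_k\cdot B(v_k)$ converges to that of $\chi\cdot B(v)$. We divide the last inequality by $\beta$ and add this limit. Let $\ell:=\limsup_k\norm{G(v_k)}_{L^p(\Omega_T)}$, which is finite. As $A_k\cdot G(v_k)=|G(v_k)|^p$, we obtain
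$$
\ell^p\le\iint_{\Omega_T}\chi\cdot G(v)\dd x\dd t
\le\norm{\chi}_{L^{p'}(\Omega_T)}\norm{G(v)}_{L^p(\Omega_T)}
\le\ell^{p-1}\norm{G(v)}_{L^p(\Omega_T)}.
$$
The last step uses $A_k\wto\chi$ and $\norm{A_k}_{L^{p'}}=\norm{G(v_k)}_{L^p}^{p-1}$. Thus $\ell\le\norm{G(v)}_{L^p(\Omega_T)}$.

By Lemma~\ref{lem:limit}, $G(v_k)\wto G(v)$ weakly in $L^p(\Omega_T;\R^n)$, and now Lemma~\ref{lem:weak}\,(ii) shows that the convergence is strong. Along a subsequence we then have $A_k\to|G(v)|^{p-2}G(v)$ a.e., and Lemma~\ref{lem:weak}\,(i) identifies this limit with $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be the function from Lemma~\ref{lem:limit}. It satisfies $v^\beta\in L^p(0,T;V)$ and $v(0)=\Psi$, and $v\in C([0,T];L^{\beta+1}(\Omega))$ by Lemma~\ref{lem:chain}.

Next we show that $v\ge0$. Almost everywhere on $\{v<0\}$ we have $B(v)=0$ and $G(v)=-\frac1\beta\nabla v_-^\beta$, while $\nabla v_-^\beta=0$ a.e.~on $\{v\ge0\}$. Lemma~\ref{lem:flux} therefore gives $\chi\cdot\nabla v_-^\beta=-\beta^{1-p}|\nabla v_-^\beta|^p$. Since $\Psi\ge0$ and $f\ge0$, the identity \eqref{chain-pm} for $v_-$ reads
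$$
E(v_-(t))=-\iint_{\Omega_t}\big[fv_-^\beta+\beta^{1-p}|\nabla v_-^\beta|^p\big]\dd x\dd s\le0.
$$
Hence $v_-(t)=0$ for every $t$.

Finally, let $\varphi\in C_0^\infty(\Omega_T)$. We use $\partial_t\varphi(\cdot,t)$ as the test function in \eqref{limit-eq} and integrate over $t\in(0,T)$. The term containing $\Psi$ vanishes, and Fubini's theorem gives
$$
\iint_{\Omega_T}v\,\partial_t\varphi\dd x\dd t
=-\int_0^T\langle g(s),\varphi(\cdot,s)\rangle\dd s
=\iint_{\Omega_T}\big[\chi\cdot\nabla\varphi-f\varphi\big]\dd x\dd t.
$$
By Lemma~\ref{lem:flux} this is \eqref{weakform}. So $u:=v+z$ is a weak solution to \eqref{CD}.
\end{proof}

\end{document}
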